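\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the phase transition of the Marcu--Fredenhagen ratio in the $\Z_2$ lattice Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using three cluster expansions, Forsstr\"om proved that the Marcu--Fredenhagen ratio of the $\Z_2$ lattice Higgs model has a positive limit in parts of the Higgs and confinement phases, and tends to zero in part of the free phase. We give a short proof of these results, including the existence of the limit and the rate of convergence, that uses no cluster expansion. The Higgs and confinement phases are handled by one involution and one telescoping sum, and the free phase by the inequalities of Griffiths and Harris.
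\end{abstract}

\section{Introduction}

The $\Z_2$ lattice Higgs model couples Ising lattice gauge theory~\cite{W} to Ising spins on the vertices. Its parameter space is expected to consist of a Higgs phase, a confinement phase, and a free phase~\cite{FS}. Since Wilson loops obey a perimeter law in all three, Fredenhagen and Marcu~\cite{FM} proposed to detect the free phase by comparing a large Wilson loop with its two halves. Forsstr\"om~\cite{F} proved that the resulting ratio converges in a region of each phase, and that the limit vanishes in the free region and is positive in the other two.

The purpose of this paper is to give an elementary proof of these results. The main idea is to build a Wilson line one edge at a time. Adding an edge multiplies the expectation by a factor which, in the Higgs and confinement phases, depends exponentially little on distant parts of the line. Almost all of these factors therefore cancel in the ratio, and what remains is a convergent product.

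\subsection{Preliminary notation}

Fix a dimension $m\ge 3$. Let $B_N=[-N,N]^m\cap\Z^m$, and let $E_N$ and $P_N$ be the sets of unoriented edges and plaquettes with all corners in $B_N$. We identify finite sets of cells with chains over $\Z_2$. Thus $+$ is symmetric difference, $\partial$ is the boundary modulo two, and $c(e)\in\{0,1\}$ indicates whether $e\in c$. A \emph{loop} is a finite set of edges with empty boundary.

The distance $\dist(e,f)$ between two edges is the $\ell^1$-distance between their midpoints. It is an integer, and it equals one for distinct edges of a plaquette.

\subsection{The lattice Higgs model}

Let $\beta\ge0$ and $\kappa>0$. For $\sigma\in\{\pm1\}^{E_N}$ and $c\subseteq E_N$, write $\sigma_c=\prod_{e\in c}\sigma_e$. The model on $B_N$ is the probability measure on $\{\pm1\}^{E_N}\times\{\pm1\}^{B_N}$ that gives $(\sigma,\phi)$ a weight proportional to
\[
\exp\Bigl(2\beta\sum_{p\in P_N}\sigma_{\partial p}+2\kappa\sum_{e=xy\in E_N}\sigma_e\phi_x\phi_y\Bigr).
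\]
The factors of two make the parameters agree with those of~\cite{F}, where every cell is counted with both orientations. Let $w_N(c)$ be the expectation of the Wilson line observable $W_c=\sigma_c\prod_{x\in\partial c}\phi_x$, and let $w(c)=\lim_{N\to\infty}w_N(c)$. This limit exists and is positive (see Section~\ref{sec:prelim}).

\subsection{The Marcu--Fredenhagen ratio}

For integers $R,T\ge1$, consider the boundary of the rectangle $[0,T]\times[-R,R]$ in the $x_1x_2$-plane. Let $\gamma_1$ be its lower half and $\gamma_2$ its upper half. Both are paths from $(0,0)$ to $(T,0)$. The \emph{Marcu--Fredenhagen ratio} is
\[
\rho(R,T)=\frac{w(\gamma_1)\,w(\gamma_2)}{w(\gamma_1+\gamma_2)}.
\]

\subsection{Main results}

We begin with the Higgs phase.

\begin{theorem}\label{thm:higgs}
Let $\beta\ge0$ and $\cosh^2 2\kappa>6(m-1)$. Set $K=1/\sinh^{2}2\kappa$ and $\lambda=6(m-1)/\cosh^{2}2\kappa$. Then there is $\rho=\rho_{\beta,\kappa}>0$ such that, for all $R,T\ge1$,
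\begin{equation}\label{eq:rate}
\bigl|\log\rho(R,T)-\log\rho\bigr|\le 4K\sum_{j=1}^\infty\lambda^{\max(j,\min(R,T))}+K\max(T-2R,0)\,\lambda^{2R}.
\end{equation}
In particular, $\rho(R_n,T_n)\to\rho$ whenever $R_n,T_n\to\infty$ and $\limsup_n T_n/R_n<\infty$.
\end{theorem}

In the confinement phase the same conclusion holds for every $\kappa>0$.

\begin{theorem}\label{thm:conf}
Let $\kappa>0$ and $0<\tanh2\beta<1/(9(8m-11))$. Then there are $\rho>0$, $\lambda\in(0,1)$, and $K,L<\infty$, depending only on $m,\beta,\kappa$, such that~\eqref{eq:rate} holds for all $R,T\ge L$. In particular, $\rho(R_n,T_n)\to\rho$ whenever $R_n,T_n\to\infty$ and $\limsup_n T_n/R_n<\infty$.
\end{theorem}

In the free phase no relation between $R$ and $T$ is needed.

\begin{theorem}\label{thm:free}
There is $\beta_0=\beta_0(m)<\infty$ such that if $\beta\ge\beta_0$ and $0<\tanh2\kappa\le1/(8m)$, then $\rho(R,T)\le4^{1-T}$ for all $R,T\ge1$. In particular, $\rho(R_n,T_n)\to0$ whenever $T_n\to\infty$.
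\end{theorem}

These theorems contain Theorems~1.1--1.3 of~\cite{F}, with the parameter ranges and the error bound stated there. We compare the constants in Remarks~\ref{rem:higgs} and~\ref{rem:conf}.

\subsection{Relation to other work}

The proof in~\cite{F} sets up a different cluster expansion in each phase. In~\cite{F2}, two of these expansions are used to prove a pure perimeter law for Wilson lines. Two recent papers establish a phase transition of the ratio by other means. Eldridge, Forsstr\"om, and Schweinhart~\cite{EFS} treat square loops in the Potts lattice Higgs model through a coupled plaquette percolation. Forsstr\"om~\cite{F3} treats loops of fixed aspect ratio in $U(1)$ models, using among other tools a current expansion and disagreement percolation. In the Higgs and confinement phases, the theorems of both papers assert that the lower limit of the ratio is positive. To our knowledge, convergence in these phases has so far been obtained only from cluster expansions.

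Our tools are not new. The high temperature expansion is classical; see~\cite{W}, and \cite{FLV} for the present setting. Exchanging a cluster between two independent samples is an idea of van den Berg~\cite{vdB}, and it was used for lattice gauge theories by Adhikari and Cao~\cite{AC}. The auxiliary edges in our version are in the spirit of Edwards and Sokal~\cite{ES} and of Sheffield's cluster swapping~\cite{S}. Lemma~\ref{lem:geometry} is a form of a geometric estimate in~\cite[Section~4]{F}.

In the free phase, the sum over a path joining the endpoints already occurs in~\cite{F}, and the principle that a perimeter law forces the ratio to vanish for small $\kappa$ appears in~\cite{F3}; see also~\cite{FM}. Our proof of the perimeter law follows the percolation method of~\cite{ACCFR}, and comparisons with Bernoulli plaquettes are also proved in~\cite{EFS}.

What we add is the application of the exchange to the effect of a single edge (Lemma~\ref{lem:swap}), together with the summation in Lemma~\ref{lem:sum}. These two steps give existence, positivity, and the rate of convergence at once, in both phases.

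\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects three standard tools. Sections~\ref{sec:higgs}, \ref{sec:conf}, and~\ref{sec:free} prove Theorems~\ref{thm:higgs}, \ref{thm:conf}, and~\ref{thm:free}, respectively. The two lemmas of Section~\ref{sec:higgs} are used again in Section~\ref{sec:conf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unitary gauge and correlation inequalities}

Replacing $\sigma_{xy}$ by $\sigma_{xy}\phi_x\phi_y$ eliminates $\phi$. Hence $w_N(c)$ is the expectation of $\sigma_c$ under the weight $\exp(2\beta\sum_p\sigma_{\partial p}+2\kappa\sum_e\sigma_e)$.

We quote two correlation inequalities. The \emph{Griffiths inequality} (\cite{KS}, \cite[Section~3.8]{FV}) says that, under any weight $\exp(\sum_a J_a\sigma_a)$ with all $J_a\ge0$, we have $\E[\sigma_c\sigma_{c'}]\ge\E[\sigma_c]\,\E[\sigma_{c'}]$. Equivalently, $\E[\sigma_c]$ is increasing in each $J_a$. It follows that $w_N(c)$ increases to a translation invariant limit $w(c)$, and that
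\begin{equation}\label{eq:griffiths}
w(c)\,w(c')\le w(c+c').
\end{equation}
The \emph{Harris inequality}~\cite{H} says that increasing functions of finitely many independent Bernoulli variables have non-negative covariance.

\subsection{A high temperature expansion}

From now on, let $b=\tanh2\beta$ and $t=\tanh2\kappa$, with the convention $0^0=1$.

\begin{lemma}\label{lem:ht}
For $c\subseteq E_N$, we have $w_N(c)=Z_N[c]/Z_N[\emptyset]$, where
\[
Z_N[c]=\sum_{\omega\subseteq P_N}b^{|\omega|}\,t^{|c+\partial\omega|}.
\]
\end{lemma}

\begin{proof}
Write $\exp(2\beta\sigma_{\partial p})=(1+b\sigma_{\partial p})\cosh2\beta$ and multiply out over $p$. Up to a factor that does not depend on $c$, the unnormalized expectation of $\sigma_c$ becomes
\[
\sum_\omega b^{|\omega|}\sum_\sigma\sigma_{c+\partial\omega}\prod_e\exp(2\kappa\sigma_e).
\]
The inner sum equals $(2\cosh2\kappa)^{|E_N|}\,t^{|c+\partial\omega|}$.
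\end{proof}

Changing $c$ by one edge multiplies each term of $Z_N[c]$ by $t$ or $t^{-1}$, so $w(c)\ge t^{|c|}>0$. We may thus define the \emph{increments}
\[
g_N(e\mid c)=\log\frac{w_N(c+e)}{w_N(c)},\qquad g(e\mid c)=\log\frac{w(c+e)}{w(c)}=\lim_{N\to\infty}g_N(e\mid c).
\]

\subsection{Counting connected sets}

\begin{lemma}[see \cite{Ke}]\label{lem:animals}
In a graph with degrees at most $\Delta\ge1$, a given vertex lies in at most $(3(\Delta+1))^n$ connected sets of $n$ vertices.
\end{lemma}

\begin{proof}
In site percolation with density $p=1/(\Delta+1)$, each such set is the cluster of the given vertex with probability at least $p^n(1-p)^{\Delta n}\ge(3(\Delta+1))^{-n}$. These events are disjoint.
\end{proof}

\section{The Higgs phase ($\kappa$ large)}\label{sec:higgs}

The first two subsections apply to all $\beta\ge0$ and $\kappa>0$.

\subsection{Exchanging a cluster between two samples}\label{sec:swap}

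Fix $c,c'\subseteq E_N$ and $e\in E_N$. Let $\omega,\omega'\subseteq P_N$ be independent, with laws proportional to the terms of $Z_N[c]$ and $Z_N[c']$, respectively. Put $s=c+\partial\omega$ and $s'=c'+\partial\omega'$. Given $(\omega,\omega')$, let $A\subseteq E_N$ contain each edge $f$ independently with probability
\begin{equation}\label{eq:active}
1-t^{2-s(f)-s'(f)}\le1-t^2.
\end{equation}
A \emph{route} of length $n\ge0$ is a sequence of distinct edges $e=e_0,e_1,\dots,e_n$ such that $e_1,\dots,e_n\in A$ and any two consecutive edges belong to a common plaquette of $\omega\cup\omega'$. Let $C$ be the set of edges that lie on some route.

\begin{lemma}\label{lem:swap}
We have $\bigl|g_N(e\mid c)-g_N(e\mid c')\bigr|\le(t^{-2}-1)\,\Prob\bigl(C\text{ meets }c+c'\bigr)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ht},
\[
\frac{w_N(c+e)}{w_N(c)}=\E\bigl[t^{1-2s(e)}\bigr]=t+(t^{-1}-t)\,\Prob\bigl(s(e)=1\bigr),
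\]
and likewise for $c'$ and $s'$. The logarithm is $t^{-1}$-Lipschitz on $[t,\infty)$. It therefore suffices to show that the events $\{s(e)=1\}$ and $\{s'(e)=1\}$ have the same probability after being intersected with $G=\{C\cap(c+c')=\emptyset\}$.

The probability of a triple $(\omega,\omega',A)$ is proportional to
\begin{equation}\label{eq:weight}
b^{|\omega|+|\omega'|}\prod_{f\notin A}t^2\prod_{f\in A}\bigl(t^{s(f)+s'(f)}-t^2\bigr).
\end{equation}
Exchange $\omega$ and $\omega'$ on all plaquettes that have an edge in $C$, and keep $A$ fixed. This preserves $|\omega|+|\omega'|$ and $\omega\cup\omega'$. Hence it preserves $C$, and is an involution of $G$. On $G$, it acts as follows.
\begin{itemize}
\item If $f\in C$, then $\partial\omega(f)$ and $\partial\omega'(f)$ are exchanged. Since $c(f)=c'(f)$, so are $s(f)$ and $s'(f)$.
\item If $f\in A\setminus C$, then no plaquette of $\omega\cup\omega'$ contains both $f$ and an edge of $C$, since otherwise $f$ would lie on a route. Hence $s(f)$ and $s'(f)$ are unchanged.
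\end{itemize}
Thus the involution preserves~\eqref{eq:weight}. As $e\in C$, it exchanges $s(e)$ and $s'(e)$.
\end{proof}

\subsection{From increments to the ratio}

Call a set of edges \emph{$L$-rectangular} if it is contained in the boundary of an axis-parallel lattice rectangle with both sides of length at least $L$. Every straight segment is $L$-rectangular.

\begin{lemma}\label{lem:sum}
Let $K,L<\infty$ and $\lambda\in(0,1)$. Suppose that
\begin{equation}\label{eq:local}
\bigl|g(e\mid c)-g(e\mid c')\bigr|\le K\lambda^{\dist(e,\,c+c')}
\end{equation}
for all edges $e$ and all $L$-rectangular $c\ne c'$. Then there is $\rho>0$ such that~\eqref{eq:rate} holds for all $R,T\ge L$.
\end{lemma}

\begin{proof}
We call the $x_2$-direction vertical. For a vertical edge $e$ and $j\ge1$, let $I_j(e)$ be the segment formed by the $j-1$ edges directly below $e$. By translation invariance, $g_j=g(e\mid I_j(e))$ does not depend on $e$. By~\eqref{eq:local}, $|g_i-g_j|\le K\lambda^j$ for $i>j$. Hence $g_\infty=\lim_i g_i$ exists, $|g_\infty-g_j|\le K\lambda^j$, and we may define
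\begin{equation}\label{eq:rho}
\rho=\exp\Bigl(-2\sum_{j=1}^\infty(g_\infty-g_j)\Bigr)>0.
\end{equation}

Let $R,T\ge L$ and $k=\min(R,T)$. List the edges of $\gamma_2$ in the following order: the left leg upwards, the right leg upwards, and then the top side. Let $c_e$ be the set of edges listed before $e$. Telescoping $\log w(\gamma_1+\gamma_2)-\log w(\gamma_1)$ and $\log w(\gamma_2)$ along this list gives
\begin{equation}\label{eq:telescope}
-\log\rho(R,T)=\sum_{e\in\gamma_2}\delta_e,\qquad\text{where }\delta_e=g(e\mid\gamma_1+c_e)-g(e\mid c_e).
\end{equation}
By~\eqref{eq:local}, $|\delta_e|\le K\lambda^{\dist(e,\gamma_1)}$.

\emph{The legs.} Let $e$ be the $j$th edge of one of the two legs, $1\le j\le R$. Then $\dist(e,\gamma_1)=j$, so both $|\delta_e|$ and $|g_\infty-g_j|$ are at most $K\lambda^j$.

Moreover, $c_e$ differs from $I_j(e)$ only on the other leg. For $i\ge R+j$, the set $\gamma_1+c_e$ differs from $I_i(e)$ only on the opposite side of the rectangle and at heights at most $-R$. All these differences are at distance at least $k$ from $e$. Applying~\eqref{eq:local} and letting $i\to\infty$, we get
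\[
|g(e\mid c_e)-g_j|\le K\lambda^k\quad\text{and}\quad|g(e\mid\gamma_1+c_e)-g_\infty|\le K\lambda^k.
\]
The two estimates together give
\[
\bigl|\delta_e-(g_\infty-g_j)\bigr|\le2K\lambda^{\max(j,k)}.
\]

\emph{The top side.} The $i$th edge from the nearer corner is at distance $\min(R+i,2R)$ from $\gamma_1$. There are at most two such edges for each $i\le R$, and there are $\max(T-2R,0)$ edges with $i>R$. So the sum of $|\delta_e|$ over the top side is at most
\[
2K\sum_{j>R}\lambda^j+K\max(T-2R,0)\,\lambda^{2R}.
\]

Finally, the terms with $j>R$ contribute at most $2K\sum_{j>R}\lambda^j$ to $|\log\rho|$ in~\eqref{eq:rho}. Adding the errors from the two legs, the top side, and these terms gives~\eqref{eq:rate}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:higgs}}

\begin{proof}[Proof of Theorem~\ref{thm:higgs}]
In the setting of Section~\ref{sec:swap}, let $c\neq c'$ and $d=\dist(e,c+c')$. If $C$ meets $c+c'$, then there is a route of length $d$. Every edge shares a plaquette with at most $6(m-1)$ others, so there are at most $(6(m-1))^d$ candidates for this route. By~\eqref{eq:active}, each of them is a route with probability at most $(1-t^2)^d=(\cosh2\kappa)^{-2d}$. Hence $\Prob(C\text{ meets }c+c')\le\lambda^d$.

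Since $t^{-2}-1=K$, Lemma~\ref{lem:swap} and the limit $N\to\infty$ give~\eqref{eq:local} for all finite $c\ne c'$. Lemma~\ref{lem:sum} with $L=1$ now gives~\eqref{eq:rate}. The right-hand side of~\eqref{eq:rate} tends to zero when $R,T\to\infty$ with $T/R$ bounded.
\end{proof}

\begin{remark}\label{rem:higgs}
Let $M=6(m-1)\ge12$. The threshold $\kappa_0$ in~\cite[Theorem~1.1]{F} satisfies $\exp(4\kappa_0)>M^2$. Since $\lambda\le4M\exp(-4\kappa)$, Theorem~\ref{thm:higgs} applies to all $\kappa\ge\kappa_0$.

For $\varepsilon>0$, put $x=\exp(-4(\kappa_0+\varepsilon))<M^{-2}$ and $\theta=\exp(-4\kappa)/x$. The error bound in~\cite{F} is
\[
4C_\varepsilon\sum_{j=1}^\infty\theta^{\max(j,\min(R,T))}+2C_\varepsilon\max(T-2R,0)\,\theta^{2R}.
\]
Here $C_\varepsilon$ is defined as a sum over clusters, and $C_\varepsilon\ge4x$ because of the term with a single edge. The bound is infinite unless $\theta<1$. In that case $\lambda\le4Mx\theta\le\theta/3$ and $K=4x\theta/(1-x\theta)^2\le5x$. Thus $K\lambda^j\le C_\varepsilon\theta^j$ for all $j\ge1$, and~\eqref{eq:rate} implies the bound in~\cite{F}.
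\end{remark}

\begin{remark}
Exponential decay of correlations (compare~\cite[Theorem~1.4]{F}) also follows. In the setting of Theorem~\ref{thm:higgs}, let $c$ and $c'$ be non-empty finite sets of edges. Telescoping along $c$ as in~\eqref{eq:telescope}, and using $|u-v|\le|\log u-\log v|$ for $u,v\in(0,1]$, we obtain
\[
|w(c+c')-w(c)w(c')|\le K|c|\,\lambda^{\dist(c,c')}.
\]
\end{remark}

\section{The confinement phase ($\beta$ small)}\label{sec:conf}

We again verify~\eqref{eq:local}, this time by showing that $\omega\cup\omega'$ is sparse. When $t$ is small, a set of plaquettes can gain weight by shortening $c$. The next lemma limits this gain.

\subsection{A geometric estimate}

\begin{lemma}\label{lem:geometry}
If $c$ is $L$-rectangular and $\nu$ is a finite set of plaquettes, then
\[
|c|-|c+\partial\nu|\le4|\nu|/L.
\]
\end{lemma}

\begin{proof}
Let $H$ be a hyperplane $\{x_i=h\}$ with $h\in\Z+\frac12$, and let $X_H$ denote the cells of a set $X$ that cross $H$. The edges and plaquettes crossing $H$ form the vertices and bonds of a copy of $\Z^{m-1}$. In this graph, $(\partial\nu)_H$ is the set of vertices of odd degree in $\nu_H$, so it has even size. The set $c_H$ has at most two elements, and if it has two, they are at distance at least $L$.

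By parity, $|(c+\partial\nu)_H|<|c_H|$ is possible only if $|c_H|=2$ and $(\partial\nu)_H=c_H$. Then $\nu_H$ contains a path between the two elements of $c_H$, so $|\nu_H|\ge L$. In all cases,
\[
|c_H|-|(c+\partial\nu)_H|\le2|\nu_H|/L.
\]
Now sum over $H$. Every edge crosses one such hyperplane, and every plaquette crosses two.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conf}}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
Choose $L$ so large that $a=b\,t^{-4/L}$ satisfies $\lambda:=9(8m-11)a<1$. We work in the setting of Section~\ref{sec:swap}, with $L$-rectangular $c\ne c'$. Call two plaquettes adjacent if they share an edge. This graph has degrees at most $8m-12$.

Let $F\subseteq P_N$ be connected and let $\nu\subseteq F$. Suppose that $\omega=\nu\cup\tilde\omega$, where no plaquette of $\tilde\omega$ has an edge in common with a plaquette of $F$. Then $\partial\nu$ and $\partial\tilde\omega$ are disjoint. By Lemma~\ref{lem:geometry},
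\[
b^{|\omega|}t^{|c+\partial\omega|}
=b^{|\nu|}t^{|c+\partial\nu|-|c|}\cdot b^{|\tilde\omega|}t^{|c+\partial\tilde\omega|}
\le a^{|\nu|}\cdot b^{|\tilde\omega|}t^{|c+\partial\tilde\omega|}.
\]
Summing over $\tilde\omega$ shows that $\omega$ has this form with probability at most $a^{|\nu|}$. The same holds for $\omega'$. By independence,
\[
\Prob\bigl(F\text{ is a component of }\omega\cup\omega'\bigr)\le\sum_{\nu\cup\nu'=F}a^{|\nu|+|\nu'|}=(2a+a^2)^{|F|}\le(3a)^{|F|}.
\]

Let $d=\dist(e,c+c')$. If $d\ge1$ and $C$ meets $c+c'$, then some component of $\omega\cup\omega'$ contains both a plaquette at $e$ and a plaquette at an edge of $c+c'$. This component has at least $d$ plaquettes. Since $e$ lies in at most $2(m-1)$ plaquettes, Lemma~\ref{lem:animals} gives
\[
\Prob\bigl(C\text{ meets }c+c'\bigr)\le2(m-1)\sum_{n\ge d}\bigl(3(8m-11)\bigr)^n(3a)^n=\frac{2(m-1)}{1-\lambda}\,\lambda^d.
\]
For $d=0$ this bound is trivial. By Lemma~\ref{lem:swap} and the limit $N\to\infty$, inequality~\eqref{eq:local} holds with $K=2(m-1)(t^{-2}-1)/(1-\lambda)$. Lemma~\ref{lem:sum} completes the proof.
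\end{proof}

\begin{remark}\label{rem:conf}
The hypothesis of~\cite[Theorem~1.2]{F} implies $\tanh2\beta<(8m-12)^{-2}$. For $m\ge3$ we have $(8m-12)^2>9(8m-11)$, so Theorem~\ref{thm:conf} covers that range.
\end{remark}

\section{The free phase ($\beta$ large and $\kappa$ small)}\label{sec:free}

\subsection{A perimeter law}

We need a lower bound for loops of arbitrary shape that does not deteriorate as $\kappa\to0$. Let $\Pi$ be a random set that contains each plaquette of $\Z^m$ independently with probability $b$. For a loop $\gamma$, let $V_\gamma$ be the event that $\gamma=\partial q$ for some finite $q\subseteq\Pi$.

\begin{lemma}\label{lem:comparison}
For every loop $\gamma$, we have $w(\gamma)\ge\Prob(V_\gamma)$.
\end{lemma}

\begin{proof}
Let $X_c=\sum_{\omega\subseteq\Pi\cap P_N}t^{|c+\partial\omega|}$, so that $Z_N[c]=\E[X_c]$. Let $V_{\gamma,N}$ be the event that $\gamma=\partial q$ for some $q\subseteq\Pi\cap P_N$. On this event, the substitution $\omega\mapsto\omega+q$ shows that $X_\gamma=X_\emptyset$. Both $V_{\gamma,N}$ and $X_\emptyset$ are increasing in $\Pi$, so the Harris inequality gives
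\[
Z_N[\gamma]\ge\E\bigl[\mathbf 1_{V_{\gamma,N}}X_\emptyset\bigr]\ge\Prob(V_{\gamma,N})\,Z_N[\emptyset].
\]
Divide by $Z_N[\emptyset]$ and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:perimeter}
There is $\beta_0(m)<\infty$ such that $\Prob(V_\gamma)\ge2^{-|\gamma|}$ for all $\beta\ge\beta_0$ and all loops~$\gamma$.
\end{lemma}

\begin{proof}
In this proof, a \emph{cube} is a three-dimensional cell of the lattice, and two plaquettes are adjacent if they are faces of the same cube. Let $\mathcal F$ be the family of finite connected sets $F$ of plaquettes that have a corner within $\ell^\infty$-distance $|F|+1$ of a vertex of $\gamma$. The loop $\gamma$ has at most $|\gamma|$ vertices. By Lemma~\ref{lem:animals}, there is thus $D=D(m)\ge1$ such that $\mathcal F$ has at most $|\gamma|D^n$ members of size $n$.

We claim that if $V_\gamma$ fails, then some member of $\mathcal F$ is disjoint from $\Pi$. Fix a finite set $q$ of plaquettes with $\partial q=\gamma$. If $V_\gamma$ fails, then $\gamma$ is not in the span of $\{\partial p:p\in\Pi\}$. Hence there is a $\Z_2$-linear functional $\alpha$ on finite sets of edges with $\alpha(\gamma)=1$ and $\alpha(\partial p)=0$ for all $p\in\Pi$. The set $\{p:\alpha(\partial p)=1\}$ is disjoint from $\Pi$, contains an even number of faces of every cube, and contains an odd number of plaquettes of $q$. One of its components, $F$, has the same three properties.

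If $F$ is infinite, then all sufficiently large finite connected subsets of $F$ containing a fixed plaquette belong to $\mathcal F$, and the claim holds. Suppose instead that $|F|=n$ and $F\notin\mathcal F$, and let $v$ be a corner of a plaquette of $F$. The open box $Q=v+(-n-1,n+1)^m$ contains $F$ and is disjoint from $\gamma$. The set $\mathbb R^m\setminus Q$ is a union of lattice cells, and it is simply connected because $m\ge3$. So $\gamma=\partial q'$ for a finite set $q'$ of plaquettes outside $Q$. Since $q+q'$ has empty boundary, it is a sum of boundaries of cubes. Therefore $|F\cap q|\equiv|F\cap q'|=0\pmod 2$. This contradiction proves the claim.

Choose $\beta_0$ so that $D(1-b)\le1/3$ for $\beta\ge\beta_0$. The events $\{F\cap\Pi\ne\emptyset\}$ are increasing. We apply the Harris inequality to finite subfamilies of $\mathcal F$ and pass to the limit. Using the claim and the inequality $1-x\ge4^{-x}$ for $0\le x\le1/2$, we obtain
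\[
\Prob(V_\gamma)\ge\prod_{F\in\mathcal F}\bigl(1-(1-b)^{|F|}\bigr)\ge4^{-|\gamma|\sum_{n\ge1}3^{-n}}=2^{-|\gamma|}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $\beta_0$ be as in Lemma~\ref{lem:perimeter}. Below, $\eta$, $\eta_1$, and $\eta_2$ range over the self-avoiding paths in $\Z^m$ between the two endpoints of $\gamma_1$.

For $i\in\{1,2\}$ and any $\omega$, the set $\gamma_i+\partial\omega$ has the same boundary as $\gamma_i$. It therefore contains such a path $\eta$, and then $t^{|\gamma_i+\partial\omega|}=t^{|\eta|}\,t^{|\gamma_i+\eta+\partial\omega|}$. By Lemma~\ref{lem:ht} and the bound $w_N\le w$, it follows that
\[
w(\gamma_i)\le\sum_\eta t^{|\eta|}\,w(\gamma_i+\eta).
\]
Two applications of~\eqref{eq:griffiths} give
\[
w(\gamma_1+\eta_1)\,w(\gamma_2+\eta_2)\,w(\eta_1+\eta_2)\le w(\gamma_1+\gamma_2).
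\]
Since $\eta_1+\eta_2$ is a loop, Lemmas~\ref{lem:comparison} and~\ref{lem:perimeter} give $w(\eta_1+\eta_2)\ge2^{-|\eta_1|-|\eta_2|}$. Every $\eta$ has length at least $T$, and at most $(2m)^n$ of them have length $n$. As $4mt\le1/2$, we conclude that
\[
\rho(R,T)\le\sum_{\eta_1,\eta_2}\frac{t^{|\eta_1|+|\eta_2|}}{w(\eta_1+\eta_2)}
\le\Bigl(\sum_{n\ge T}(4mt)^n\Bigr)^2\le4^{1-T}.\qedhere
\]
\end{proof}

\end{document}
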